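# A short proof of the Nyquist rate for the Archimedes spiral and concentric circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaming, Negreira and Romero, completing work of Benedetto and Wu, determined the Nyquist rate for Fourier sampling along the Archimedes spiral and along concentric circles. We prove both halves of their theorem using only calculus and the Plancherel and Parseval identities. The proof treats the two curves together, gives an explicit lower sampling bound, and needs neither symmetry nor convexity for sufficiency. It also sharpens their two estimates on undersampling.

## 1. Introduction

Write $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$ and $e_\theta=(\cos\theta,\sin\theta)$. The symbol $\|\cdot\|$ denotes the $L^2$ norm for Lebesgue measure, and functions in $L^2(\Omega)$ are extended by zero. Fix $c\in\{0,\frac1{2\pi}\}$ and put

$$
\Gamma=\{r_n(\theta)e_\theta:\ n=0,1,2,\dots,\ \ 0\le\theta<2\pi\},\qquad r_n(\theta)=n+c\theta .
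$$

Let $\eta>0$. For $c=\frac1{2\pi}$, the set $\eta\Gamma$ is the Archimedes spiral with spacing $\eta$. For $c=0$, it is the union of the circles of radii $\eta,2\eta,\dots$ and the origin, which has zero length.

Let $\|F\|_{\eta\Gamma}^2=\int_{\eta\Gamma}|F|^2\,d\mathcal H^1$, where $\mathcal H^1$ is arc length. We call $\eta\Gamma$ a *sampling trajectory* for $\Omega\subset\mathbb R^2$ if there are $A,B>0$ such that

$$
A\|f\|^2\le\|\hat f\|_{\eta\Gamma}^2\le B\|f\|^2\qquad\text{for all }f\in L^2(\Omega). \tag{1}
$$

The main theorem of [JNR] is the following.

**Theorem A.** *Let $\Omega\subset\mathbb R^2$ be a convex body, symmetric about the origin. Then $\eta\Gamma$ is a sampling trajectory for $\Omega$ if $\eta\operatorname{diam}\Omega<1$, and is not one if $\eta\operatorname{diam}\Omega>1$.*

### Previous proofs and related results

Sufficiency is due, for discrete samples, to Benedetto and Wu [BW]. The proof in [JNR] has three stages:

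1. Beurling's covering theorem [B] gives a sampling inequality in the supremum norm.
2. A transfer theorem turns it into an $L^2$ inequality on a separated subset of the curve.
3. A theorem on sampling measures passes from that subset to arc length.

The simplest proofs I know of the first two stages are due to Olevskii and Ulanovskii [OU].

Necessity is due to [JNR]. They use the two transfers in reverse, show that translates of the curve converge weakly to a family of parallel lines, and apply Beurling's characterization of sampling by weak limits. In their Section 5 they also construct approximately aliased functions, by quantifying this convergence, truncating, and interpolating between $L^1$ and $L^\infty$.

Rashkovskii, Ulanovskii and Zlotnikov [RUZ] later treated irregularly spaced dilates of a convex curve, for convex $\Omega$ that need not be symmetric. This contains the case of circles. Their proof uses weak limits, theorems of Seip and Pavlov on Riesz bases, and the Titchmarsh convolution theorem.

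Two general criteria stop short of the Nyquist rate on these curves. When $\Omega$ is a disc, the surface density condition of Jaye, Mitkovski and Vempati [JMV] requires $\eta\operatorname{diam}\Omega<2/\pi$. The explicit bounds of Adcock, Gataric and Hansen [AGH] for weighted discrete samples require $\eta\operatorname{diam}\Omega<(2\ln 2)/\pi$.

### What is new

We give a direct proof of a stronger statement.

**Theorem 1.** *Let $\Omega\subset\mathbb R^2$ be bounded and measurable.*

**(a)** *The upper bound in (1) holds for every $\eta>0$.*

**(b)** *If $\eta\operatorname{diam}\Omega<1$, the lower bound holds with*
$$A=\frac{(1-\eta\operatorname{diam}\Omega)^3}{100\,\eta}.$$

**(c)** *If two interior points of $\Omega$ are at distance exactly $1/\eta$, the lower bound fails for every $A>0$.*

Theorem 1 implies Theorem A. Indeed, the interior of a convex body is convex and dense in the body. So if $\operatorname{diam}\Omega>1/\eta$, the interior contains a segment of length $1/\eta$, and (c) applies.

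The proof uses no theorem of Beurling, neither of the two transfers, no compactness and no complex analysis. It rests on two observations.

* For (b), restrict $\hat f$ to a line through the origin and multiply by $\sin(\pi st)$. This supplies a free sample at $t=0$, so a one-dimensional gap inequality applies. Integrating against $ds/s^2$ then produces the Jacobian $|t|$ of polar coordinates.
* For (c), one inequality, valid on the whole curve, bounds the Fourier transform of a test function by a small multiple of another Fourier transform. Part (a) finishes the proof.

Sections 2–4 contain the complete proof. Section 5 uses the same test function to improve Theorems B and C of [JNR]. Like Theorem A, Theorem 1 does not decide the case $\eta\operatorname{diam}\Omega=1$. We do not treat the more general curves of [JNR] and [RUZ].

Several ingredients are known. Lemma 2 and its proof are Gröchenig's [G]. Reading spiral data along radial lines is an old idea in imaging; see Yudilevich and Stark [YS]. The integral against $ds/s^2$ is the one behind the classical description of the $H^{1/2}$ norm by differences. The test function in Section 4 is essentially that of [JNR, §5.2]; what changes is how it is estimated.

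## 2. Normalization and the upper bound

The map $Uf(x)=\eta^{-1}f(x/\eta)$ is unitary from $L^2(\Omega)$ onto $L^2(\eta\Omega)$, and

$$
\|\widehat{Uf}\|_\Gamma^2=\eta\,\|\hat f\|_{\eta\Gamma}^2 .
$$

It therefore suffices to prove Theorem 1 for $\eta=1$.

Let $f\in L^2(\Omega)$, where $\Omega\subset\{|x|\le R\}$. Then $F=\hat f$ is smooth. By Plancherel and Cauchy–Schwarz,

$$
\|F\|=\|f\|,\qquad \|\nabla F\|\le2\pi R\|f\|,\qquad \sup|F|^2\le|\Omega|\,\|f\|^2. \tag{2}
$$

The formula for arc length in polar coordinates gives

$$
\|F\|_\Gamma^2=\int_0^{2\pi}\sum_{n\ge0}|F(r_n(\theta)e_\theta)|^2\sqrt{r_n(\theta)^2+c^2}\;d\theta. \tag{3}
$$

**Proof of (a).** For $g\in C^1$ and $r\in[a,a+1]$ we have $|g(a)|^2\le|g(r)|^2+\int_a^{a+1}2|g||g'|$. Averaging over $r$ gives

$$
|g(a)|^2\le\int_a^{a+1}\big(2|g(r)|^2+|g'(r)|^2\big)\,dr .
$$

Apply this to the terms $n\ge1$ of (3), with $g(r)=F(re_\theta)$ and $a=r_n(\theta)$. The intervals $[a,a+1]$ do not overlap, and $\sqrt{a^2+c^2}\le2r$ on each of them. In the term $n=0$, the square root is at most $2$. Hence

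$$
\|F\|_\Gamma^2\le4\|F\|^2+2\|\nabla F\|^2+4\pi\sup|F|^2\le B\|f\|^2,
$$

with $B=4+8\pi^2R^2+4\pi|\Omega|$. ∎

## 3. The lower bound

We use Wirtinger's inequality: if $u\in C^1[0,\ell]$ and $u(0)=0$, then

$$
\int_0^\ell|u|^2\le\Big(\frac{2\ell}{\pi}\Big)^2\int_0^\ell|u'|^2 .
$$

To prove it, reflect $u$ evenly about $\ell$ and then oddly about $0$. This gives a continuous $4\ell$-periodic function of mean zero. Apply Parseval's identity to this function and its derivative.

**Lemma 2** (Gröchenig). *Let $\Lambda\subset\mathbb R$ be locally finite and unbounded in both directions, with gaps between consecutive points at most $1$. Let $h$ be the Fourier transform of an $L^2$ function supported in an interval of length $b<1$. Then*

$$
(1-b)^2\int_{\mathbb R}|h|^2\le\sum_{\lambda\in\Lambda}|h(\lambda)|^2 .
$$

*Proof.* Translating the $L^2$ function does not change $|h|$, so we may take the interval to be $[-b/2,b/2]$. Then $\|h'\|\le\pi b\|h\|$ by Plancherel.

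Cut $\mathbb R$ at the points of $\Lambda$ and at the midpoints of its gaps. Each piece has length at most $1/2$ and has one endpoint $\lambda\in\Lambda$. Let $S$ be the step function equal to $h(\lambda)$ on that piece. Wirtinger's inequality on each piece gives

$$
\|h-S\|\le\pi^{-1}\|h'\|\le b\|h\| .
$$

Thus $(1-b)^2\|h\|^2\le\|S\|^2\le\sum_\lambda|h(\lambda)|^2$. ∎

**Proof of (b).** Put $d=\operatorname{diam}\Omega<1$ and $\delta=(1-d)/2$.

*Step 1: one line.* Fix $\theta\in[0,\pi)$. By Fubini, $t\mapsto F(te_\theta)$ is the Fourier transform of

$$
p(u)=\int_{\mathbb R}f(ue_\theta+ye_{\theta+\pi/2})\,dy .
$$

The function $p$ is supported in an interval of length $d$, and it lies in $L^2(\mathbb R)$ by Cauchy–Schwarz. For $0<s<\delta$, the function $\sin(\pi st)F(te_\theta)$ is the Fourier transform of a linear combination of $p(\cdot+s/2)$ and $p(\cdot-s/2)$. That combination is supported in an interval of length $d+\delta=1-\delta$.

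Since $0\le r_0<1$ and $r_{n+1}-r_n=1$, the set

$$
\Lambda_\theta=\{0\}\cup\{r_n(\theta):n\ge0\}\cup\{-r_n(\theta+\pi):n\ge0\}
$$

has gaps at most $1$. Lemma 2 therefore gives

$$
\delta^2\int_{\mathbb R}\sin^2(\pi st)\,|F(te_\theta)|^2\,dt\le\sum_{\lambda\in\Lambda_\theta}\sin^2(\pi s\lambda)\,|F(\lambda e_\theta)|^2. \tag{4}
$$

*Step 2: integration in $s$ and $\theta$.* A change of variable shows that

$$
\int_0^\delta\frac{\sin^2(\pi st)}{s^2}\,ds=|t|\,w(\delta|t|),\qquad\text{where}\quad w(T)=\int_0^T\frac{\sin^2(\pi u)}{u^2}\,du\le\frac{\pi^2}2 .
$$

Integrating (4) against $ds/s^2$ over $(0,\delta)$, we obtain by Tonelli's theorem

$$
\delta^2\int_{\mathbb R}w(\delta|t|)\,|F(te_\theta)|^2\,|t|\,dt\le\frac{\pi^2}2\sum_{\lambda\in\Lambda_\theta}|\lambda|\,|F(\lambda e_\theta)|^2 .
$$

The added point $\lambda=0$ contributes nothing. Now integrate over $\theta\in[0,\pi)$, using polar coordinates on the left and (3) on the right:

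$$
\delta^2\int_{\mathbb R^2}w(\delta|\xi|)\,|F(\xi)|^2\,d\xi\le\frac{\pi^2}2\|F\|_\Gamma^2. \tag{5}
$$

*Step 3: removing the weight.* The set $\Omega$ lies in a square of side $d$, so $|\Omega|<1$. By (2), the integral of $|F|^2$ over the disc $|\xi|<1/2$ is at most $\frac\pi4\|f\|^2$. Outside this disc,

$$
w(\delta|\xi|)\ge w(\delta/2)\ge2\delta,
$$

because $\sin\pi u\ge2u$ on $[0,1/2]$. So the left side of (5) is at least $2\delta^3(1-\frac\pi4)\|f\|^2$, and

$$
\|F\|_\Gamma^2\ge\frac{4-\pi}{8\pi^2}(1-d)^3\|f\|^2\ge\frac{(1-d)^3}{100}\|f\|^2 .\qquad∎
$$

## 4. Failure of the lower bound

**Proof of (c).** Let $a$ and $a+v$ be interior points of $\Omega$, where $v=e_\alpha$. Choose an open disc $D$ centred at $a$, of radius less than $1/2$, such that $D$ and $D+v$ lie in $\Omega$. Fix $\varphi\in C_c^\infty(D)$ with $\|\varphi\|^2=1/2$. For $L>0$ put

$$
\varphi_L(x)=e^{2\pi iLv\cdot x}\varphi(x),\qquad f_L(x)=\varphi_L(x)-e^{2\pi ic\alpha}\varphi_L(x-v).
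$$

The two terms have disjoint supports in $\Omega$, so $\|f_L\|=1$. Also

$$
\hat f_L(\xi)=\big(1-e^{2\pi i(c\alpha-v\cdot\xi)}\big)\,\hat\varphi(\xi-Lv).
$$

Since $2\pi c$ is an integer, every $\xi\in\Gamma$ can be written as $\xi=re_{\alpha+\beta}$ with $r\ge0$, $|\beta|\le\pi$ and $r\equiv c(\alpha+\beta)\pmod1$. Then $v\cdot\xi=r\cos\beta$, and so

$$
c\alpha-v\cdot\xi\equiv2r\sin^2(\beta/2)-c\beta\pmod 1 .
$$

Put $\rho=|\xi-Lv|$. The law of cosines reads

$$
\rho^2=(r-L)^2\cos^2(\beta/2)+(r+L)^2\sin^2(\beta/2),
$$

so $|\sin(\beta/2)|\le\rho/(r+L)$. Using $(r+L)^2\ge4rL$ and $|\beta|\le\pi|\sin(\beta/2)|$, we get

$$
2r\sin^2(\beta/2)\le\frac{\rho^2}{2L},\qquad c|\beta|\le\frac{\rho}{2L}.
$$

The sum of these two bounds is at most $(1+\rho^2)/L$. Since $|1-e^{2\pi iy}|\le2\pi|y|$ for real $y$, it follows that

$$
|\hat f_L(\xi)|\le\frac{2\pi}L\big(1+|\xi-Lv|^2\big)\,|\hat\varphi(\xi-Lv)|\qquad\text{for every }\xi\in\Gamma .
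$$

Let $\psi=\varphi-(2\pi)^{-2}\Delta\varphi$. Then $(1+|\xi-Lv|^2)\hat\varphi(\xi-Lv)$ is the Fourier transform of $e^{2\pi iLv\cdot x}\psi(x)$, which lies in $L^2(\Omega)$. Part (a) gives

$$
\|\hat f_L\|_\Gamma\le\frac{2\pi\sqrt B\,\|\psi\|}{L}. \tag{6}
$$

This tends to $0$ as $L\to\infty$, while $\|f_L\|=1$. ∎

This completes the proof of Theorem 1, and hence of Theorem A.

## 5. A by-product: sharper undersampling estimates

Let $Q=[-\frac12,\frac12]^2$ and $\eta=(1+\varepsilon)/\sqrt2$ with $0<\varepsilon<1$. For a class $\mathcal C\subset L^2(Q)$, the *stability margin* is

$$
M(\mathcal C)=\inf\{\|\hat f\|_{\eta\Gamma}:\ f\in\mathcal C,\ \|f\|=1\}.
$$

Two classes are studied in [JNR].

* $\mathcal F(W)$ consists of the functions whose total variation in the interior of $Q$ is at most $W$. For smooth $f$, this variation is $\int_Q|\nabla f|$.
* $\Sigma_{N,J}$ consists of the linear combinations of at most $N$ Haar wavelets of levels $0\le j\le J$. There are three wavelets of level $j$ on each dyadic subsquare of side $2^{-j}$.

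Theorems B and C of [JNR] state that

$$
M(\mathcal F(W))\le C(\varepsilon W)^{-1/2}\big(\ln^2(\varepsilon W)+1\big),\qquad M(\Sigma_{N,J})\le C\varepsilon^{-1}N^{-1/6}\ln^4(CN),
$$

where $J=C\ln(N/\varepsilon)$ and $C$ is an absolute constant. Both follow from the next theorem.

**Theorem 3.** *There is an absolute constant $C$ such that, for $W>0$, $N\ge1$ and $J\ge\log_2(\sqrt N/\varepsilon)$,*

$$
M(\mathcal F(W))\le C\min\{1,(\varepsilon W)^{-1}\},\qquad M(\Sigma_{N,J})\le C\varepsilon^{-1/2}N^{-1/4}.
$$

*Proof.* All implied constants below are absolute. The dilation $U$ of Section 2 preserves total variation, carries the Haar system of $Q$ to that of $\eta Q$, and multiplies the margins by $\sqrt\eta\asymp1$. So we may work with $\Gamma$ and the square $\Omega=\eta Q$, for which $B\lesssim1$.

Each class contains a unit vector: a constant in the first case, and a wavelet of level $0$ in the second. By Theorem 1(a), both margins are therefore $\lesssim1$. We call this the trivial bound.

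In Section 4 take $v=(1,1)/\sqrt2$ and $a=-v/2$. The points $\pm v/2$ lie in $\Omega$, at distance $\varepsilon/(2\sqrt2)>\varepsilon/3$ from its boundary. Fix $\chi\in C_c^\infty(\{|x|<1/3\})$ with $\|\chi\|^2=1/2$ and $\chi(x_2,x_1)=-\chi(x_1,x_2)$, and set

$$
\varphi(x)=\varepsilon^{-1}\chi\big((x-a)/\varepsilon\big).
$$

Then $f_L$ is supported in two discs of radius $\varepsilon/3$. It changes sign when the coordinates are swapped, so it has mean zero. Also $\|\psi\|\lesssim\varepsilon^{-2}$. For $L\ge1/\varepsilon$, estimate (6), the product rule and Cauchy–Schwarz give, respectively,

$$
\|\hat f_L\|_\Gamma\lesssim\frac1{\varepsilon^2L},\qquad\|\nabla f_L\|\lesssim L,\qquad\int|\nabla f_L|\le C_0\varepsilon L, \tag{7}
$$

where $C_0$ is an absolute constant.

*Bounded variation.* If $W\ge C_0$, take $L=W/(C_0\varepsilon)$. By (7), $f_L\in\mathcal F(W)$ and $\|\hat f_L\|_\Gamma\lesssim(\varepsilon W)^{-1}$. If $W<C_0$, then $(\varepsilon W)^{-1}\gtrsim1$. Together with the trivial bound, these two cases prove the first estimate.

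*Haar sparsity.* For $m\ge0$, let $P_m$ be the operator that averages over each of the $4^m$ dyadic subsquares of generation $m$. Since $f_L$ has mean zero, $P_mf_L$ is the part of its Haar expansion with levels $j<m$.

The support of $f_L$ meets $O(1+\varepsilon^24^j)$ squares of generation $j$. Hence $P_mf_L$ has $O(m+\varepsilon^24^m)$ nonzero terms. If $2^m\ge\varepsilon^{-2}$, then $m\le2^m\le\varepsilon^24^m$, so there are at most $C_1\varepsilon^24^m$ terms, for an absolute constant $C_1\ge1$.

Now let $m$ be the largest integer with $C_1\varepsilon^24^m\le N$, and put

$$
\tau=\varepsilon^{-1}2^{-m/2}\asymp\varepsilon^{-1/2}N^{-1/4}.
$$

By the trivial bound, we may assume that $\tau$ is less than a small absolute constant. In particular $\tau\le1$, that is, $2^m\ge\varepsilon^{-2}$. Also $m\le\log_2(\sqrt N/\varepsilon)\le J$. Thus $P_mf_L\in\Sigma_{N,J}$.

Take $L=2^{m/2}/\varepsilon$. By (7) and Poincaré's inequality on each dyadic square,

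$$
\|\hat f_L\|_\Gamma\lesssim\tau,\qquad\|f_L-P_mf_L\|\lesssim2^{-m}\|\nabla f_L\|\lesssim\tau .
$$

Since $\tau$ is small, $\|P_mf_L\|\ge1/2$. Theorem 1(a), applied to $f_L-P_mf_L$, and the triangle inequality give $\|\widehat{P_mf_L}\|_\Gamma\lesssim\tau$. Normalizing $P_mf_L$ proves the second estimate. ∎
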